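# A short proof of the Chen–He theorem on the space of volume forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and He solved Donaldson's equation $\Phi_{tt}(1+\Delta\Phi)-|\nabla\Phi_t|^2=\epsilon$ on a closed Riemannian manifold, with estimates independent of $\epsilon$. We give a short proof using only the maximum principle, Harnack's inequality for the Laplacian of a fixed smooth metric, and linear Schauder theory. It needs neither the concavity of the equation nor the Evans–Krylov theorem. The same argument gives Chu's bound on the full Hessian.

## 1. Introduction

Let $(X,g)$ be a closed Riemannian manifold and let $M=X\times[0,1]$. The operators $\nabla$ and $\Delta=\operatorname{tr}\nabla^2$ act along $X$. Put
$$\mathcal H=\{\phi\in C^\infty(X):1+\Delta\phi>0\},\qquad Q(\Phi)=\Phi_{tt}(1+\Delta\Phi)-|\nabla\Phi_t|^2 .$$
Geodesics of Donaldson's metric on $\mathcal H$ satisfy $Q(\Phi)=0$. He proposed in [D] the regularized problem
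$$Q(\Phi)=\epsilon\ \text{ on }M,\qquad \Phi(\cdot,0)=\phi_0,\quad\Phi(\cdot,1)=\phi_1. \tag{1}$$

**Theorem.** *Let $\phi_0,\phi_1\in\mathcal H$.*

**(a)** *For every $\epsilon>0$, problem (1) has a unique solution $\Phi_\epsilon\in C^\infty(M)$, and $\Phi_\epsilon(\cdot,t)\in\mathcal H$ for all $t$.*

**(b)** *There is $C=C(X,g,\phi_0,\phi_1)$ such that, for all $s\in[0,1]$ and $\epsilon\in(0,1]$, every smooth solution of*
$$P_s(\Phi):=sQ(\Phi)+(1-s)(\Phi_{tt}+\Delta\Phi)=\epsilon$$
*with boundary values $\phi_0,\phi_1$ satisfies $\|\Phi\|_{C^2(M)}\le C$.*

**(c)** *As $\epsilon\to0$, $\Phi_\epsilon$ converges in $C^1(M)$ to a function $\Phi\in C^{1,1}(M)$ with $Q(\Phi)=0$ and $1+\Delta\Phi\ge0$ almost everywhere.*

Part (b) contains the main result of Chen and He [CH1, Theorem 1.4], which bounds $\|\Phi\|_{C^1}$, $\Phi_{tt}$, $\nabla\Phi_t$ and $\Delta\Phi$. Parts (a) and (c) contain their Theorems 1.1 and 1.2. We do not revisit their application of these results to the metric geometry of $\mathcal H$.

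### Previous proofs

He [H] extended [CH1] to variable right-hand sides. The simplest proof I know for a general Riemannian manifold is the streamlined one of Chen and He [CH2]. It works with the linearization of $Q$ and consists of:

- a $C^0$ barrier and a gradient estimate;
- a local barrier for the mixed derivatives at the boundary;
- two interior second-order estimates, based on the concavity of $\log Q$;
- Evans–Krylov theory up to the boundary, followed by the continuity method.

Chu [C] then bounded $\nabla^2\Phi$, taking those estimates as input.

Donaldson [D] observed that the Legendre transform in $t$ turns (1) into a free boundary problem for Poisson's equation, and suggested that this might lead to an existence proof. Darvas and Rubinstein [DR] used the transform for homogeneous Monge–Ampère equations. Recently Jin [J] (see also [GJWX]) used it to prove $C^{1,1}$ estimates for geodesics of $k$-positive potentials on Kähler manifolds, where $k=1$ is Donaldson's equation. His estimates for the transform start from an inequality of Hou–Ma–Wu type.

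### What is new

The statements are known; the contribution is the proof. We use Donaldson's transform and make three simplifications.

1. **The uniform estimates become short computations with a fixed Laplacian.** If $U$ is the transform, the single function $|\nabla U|+U^2+AU$ replaces both the gradient estimate and the local boundary barrier. The bound on $\Phi_{tt}$ follows because $1/\Phi_{tt}$ is harmonic. The bound on $\Delta\Phi$ is Bernstein's gradient estimate for a harmonic function.
2. **No fully nonlinear regularity theory is needed.** The classical Harnack inequality shows that the transformed domain is $C^{1,\alpha}$, and Schauder theory does the rest. We use none of the theorems of Evans–Krylov, Krylov–Safonov or De Giorgi–Nash.
3. **The family $P_s$ needs no estimates of its own.** An affine substitution turns it into (1).

### Standard tools

On $X\times\mathbb R$, with coordinate $z$ on $\mathbb R$, let
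$$\Delta_\epsilon=\Delta+\epsilon\,\partial_z^2 .$$
This is the Laplacian of $g_\epsilon=g+\epsilon^{-1}dz^2$, and all these metrics are isometric. Fix $K\ge0$ with $\operatorname{Ric}\ge-Kg$. Besides the maximum principle and the implicit function theorem, we use three tools.

**Bochner and Kato.** For a function $f$ and a tensor field $S$ on $X$, both depending on $z$,
$$\Delta_\epsilon\nabla f=\nabla\Delta_\epsilon f+\operatorname{Ric}(\nabla f),\qquad |\Delta_\epsilon\nabla^2f-\nabla^2\Delta_\epsilon f|\le C_g(|\nabla f|+|\nabla^2f|),$$
$$\tfrac12\Delta_\epsilon|S|^2=\langle\Delta_\epsilon S,S\rangle+|\nabla S|^2+\epsilon|S_z|^2,\qquad |S|\,\Delta_\epsilon|S|\ge\langle\Delta_\epsilon S,S\rangle\ \text{ where }S\neq0 .$$

**Harnack.** If $v\ge0$ on a sufficiently small $g_\epsilon$-ball $B_{2\sigma}$, then
$$\sup_{B_\sigma}v\le C_g\Big(\inf_{B_\sigma}v+\sigma^2\sup_{B_{2\sigma}}|\Delta_\epsilon v|\Big).$$
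This follows from the inequality for harmonic functions by subtracting the solution of a Poisson problem.

**Schauder** [GT, Chapter 6 and §8.11]. A linear elliptic operator on $M$ with $C^\alpha$ coefficients and no zeroth-order term is an isomorphism from $\{h\in C^{2,\alpha}:h|_{\partial M}=0\}$ onto $C^\alpha$. By the usual difference quotient argument, $C^{2,\alpha}$ solutions of smooth elliptic Dirichlet problems are smooth. If a smooth function on $M$ is harmonic for some metric and equals $t$ on $\partial M$, its $C^{1,\alpha}$ norm is bounded in terms of the $C^\alpha$ norms of that metric and its inverse.

## 2. Donaldson's transform

Let $\Phi$ be a smooth solution of (1), with $\epsilon>0$ and $\phi_i\in\mathcal H$. Write
$$a=\Phi_{tt},\qquad p=\nabla\Phi_t,\qquad\rho=1+\Delta\Phi,\qquad\rho_i=1+\Delta\phi_i,\qquad\psi=\phi_1-\phi_0 .$$
The equation reads $a\rho=\epsilon+|p|^2$. Thus $\rho$ never vanishes. Since $\rho>0$ at $t=0$, we have
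$$a>0,\qquad\rho>0,\qquad|p|^2<a\rho\qquad\text{on }M. \tag{2}$$

Hence $T(x,t)=(x,\Phi_t(x,t))$ is a diffeomorphism from $M$ onto
$$\Omega=\{(x,z):H_0(x)\le z\le H_1(x)\},\qquad H_i=\Phi_t(\cdot,i).$$
Let $\Gamma_i$ be the graph of $H_i$. Write $T^{-1}(x,z)=(x,\theta(x,z))$. We identify functions on $M$ and on $\Omega$ through $T$, so that $t=\theta$. Derivatives of $\Phi$ are taken in the variables $(x,t)$. The operator $\Delta_\epsilon$, and all derivatives of $\theta$ and of the function $U$ below, are taken in $(x,z)$.

Define
$$U(x,z)=z\theta-\Phi(x,\theta)+\phi_0(x).$$
Differentiating this formula and the identity $z=\Phi_t(x,\theta)$ gives
$$U_z=\theta,\qquad\nabla U=\nabla\phi_0-\nabla\Phi,\qquad\theta_z=\frac1a,\qquad\nabla\theta=-\frac pa, \tag{3}$$
$$\nabla^2U=\nabla^2\phi_0-\nabla^2\Phi+\frac{p\otimes p}{a}. \tag{4}$$
The trace of (4) is $\Delta U=\rho_0-\rho+|p|^2/a=\rho_0-\epsilon U_{zz}$. As $\rho_0$ does not depend on $z$, we obtain
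$$\Delta_\epsilon U=\rho_0,\qquad\Delta_\epsilon\theta=0,\qquad\Delta_\epsilon\theta_z=0. \tag{5}$$
The boundary values are
$$(U,\nabla U,\theta)=(0,0,0)\ \text{ on }\Gamma_0,\qquad(U,\nabla U,\theta)=(z-\psi,-\nabla\psi,1)\ \text{ on }\Gamma_1. \tag{6}$$

## 3. The uniform estimate

In Sections 3 and 4 we assume
$$0<\epsilon\le\Lambda,\qquad\|\phi_i\|_{C^4}\le\Lambda,\qquad\Lambda^{-1}\le\rho_i\le\Lambda\qquad(i=0,1). \tag{7}$$
The letters $c,C$ denote positive constants depending only on $(X,g)$ and $\Lambda$.

**Proposition 1.** *Every smooth solution of (1) satisfies $\|\Phi\|_{C^2(M)}\le C$.*

*Proof.* **Step 1: $0\le U\le C$.** Put
$$N=\Lambda\big(\epsilon+\max|\nabla\psi|^2\big),\qquad W=\frac{(z-\psi+N)^2}{4N}.$$
(The function $W$ is the transform of the quadratic barrier of [CH1].) We have $W\ge\max(0,z-\psi)$, so $U\le W$ on $\partial\Omega$. At an interior maximum of $U-W$ we would have $W_z=\theta$, and therefore
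$$\Delta_\epsilon(U-W)=(1-\theta)\rho_0+\theta\rho_1-\frac{\epsilon+|\nabla\psi|^2}{2N}>0,$$
which is impossible. So $U\le W$ on $\Omega$.

In the interior of $\Omega$ we have $0<U_z<1$, so $U>\max(0,z-\psi)$ by (6). On the graph $z=\psi+N$ we have $W=z-\psi$, so this graph misses the interior of $\Omega$. Since $H_0<\int_0^1\Phi_t\,dt=\psi$, it follows that $H_1\le\psi+N$. Hence $0\le U\le H_1-\psi\le N$.

**Step 2: $|\nabla U|\le C\theta$.** Let $A=\Lambda(1+K^2+\max|\nabla\rho_0|)$. By (5) and $U\ge0$,
$$\Delta_\epsilon(U^2+AU)\ge2|\nabla U|^2+A/\Lambda.$$
Where $\nabla U\ne0$, the Bochner and Kato formulas give
$$\Delta_\epsilon|\nabla U|\ge-K|\nabla U|-|\nabla\rho_0|.$$
The two right-hand sides have positive sum. So, for any constant $A_1$, the function
$$F=|\nabla U|+U^2+AU-A_1\theta$$
has no interior maximum at which $\nabla U\neq0$. An interior maximum at which $\nabla U=0$ is also impossible, since it would be a maximum of the strictly subharmonic function $F-|\nabla U|$.

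Take $A_1=\max|\nabla\psi|+N^2+AN$. By (6), $F\le0$ on $\partial\Omega$, and hence on $\Omega$. Thus
$$|\nabla\Phi-\nabla\phi_0|=|\nabla U|\le A_1t. \tag{8}$$
This bounds $\nabla\Phi$. Dividing by $t$ and letting $t\to0$ also gives $|p|\le C$ at $t=0$. The same argument applied to $\Phi(x,1-t)$ gives $|p|\le C$ at $t=1$.

**Step 3: $\Phi_{tt}\le C$.** On $\Gamma_i$ we have $a=(\epsilon+|p|^2)/\rho_i$, which lies between $\epsilon/\Lambda$ and $C$. Since $1/a=\theta_z$ is harmonic,
$$\epsilon/\Lambda\le a\le C\qquad\text{everywhere}. \tag{9}$$
As $\int_0^1\Phi_t\,dt=\psi$, this also bounds $\Phi_t$ and $\Phi$.

**Step 4: $1+\Delta\Phi\le C$.** By (3) and the equation, the energy density of $\theta$ is
$$E:=|\nabla\theta|^2+\epsilon\theta_z^2=\rho/a .$$
Since $\theta$ is harmonic, $\Delta_\epsilon E\ge-2KE$ and $\Delta_\epsilon\theta^2=2E$. Therefore
$$E-K\theta(1-\theta)-\Lambda\theta_z$$
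is subharmonic. On $\Gamma_i$ it equals $(\rho_i-\Lambda)/a\le0$, so it is nonpositive on $\Omega$. Multiplying by $a$ gives
$$\rho\le\Lambda+Kt(1-t)\,a\le C .$$
By (2), also $|p|\le C$. We now have all the bounds of Chen and He.

**Step 5: $|\nabla^2U|+|\nabla^2\Phi|\le C$** (compare [C] and [J]). By (5) and (8), where $\nabla^2U\neq0$,
$$\Delta_\epsilon|\nabla^2U|\ge-C(1+|\nabla^2U|),\qquad\Delta_\epsilon|\nabla U|^2\ge2|\nabla^2U|^2-C .$$
So $|\nabla^2U|+|\nabla U|^2+A_2U$ is strictly subharmonic there, for a large constant $A_2=A_2(X,g,\Lambda)$. Its maximum is therefore attained at a zero of $\nabla^2U$ or on $\partial\Omega$. On $\partial\Omega$, (4) and $|p|^2/a<\rho$ give $|\nabla^2U|\le|\nabla^2\psi|+\Lambda$. Hence $|\nabla^2U|\le C$ on $\Omega$. Finally, by (4) and Step 4,
$$|\nabla^2\Phi|\le|\nabla^2\phi_0|+|\nabla^2U|+\rho\le C.\qquad\square$$

## 4. The Hölder estimate for fixed $\epsilon$

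**Proposition 2.** *If in addition $\epsilon\ge\Lambda^{-1}$, then $\|\Phi\|_{C^{2,\alpha}(M)}\le C$ for some $\alpha=\alpha(X,g,\Lambda)\in(0,1)$.*

The first step adapts the Krylov–Caffarelli boundary argument (see [GT, Theorem 9.31]). We give it in full. In our setting it needs only Harnack's inequality for the Laplacian.

*Proof.* Now $c\le a\le C$ and $|p|\le C$. So $T$ and $T^{-1}$ have bounded differentials, and
$$\Delta_\epsilon t=0,\qquad\Delta_\epsilon t^2=2E\ge2\epsilon/a^2\ge c. \tag{10}$$

**Step 1: $\|H_i\|_{C^{1,\alpha}}\le C$.** By symmetry it suffices to treat $H_0$. Let $Y$ belong to a fixed finite set of smooth vector fields spanning $TX$, and put $u=\langle\nabla U,Y\rangle$. By (8), (5), the bound on $\nabla^2U$, and (3),
$$|u|\le Ct,\qquad|\Delta_\epsilon u|\le C_0,\qquad\lim_{t\to0}u/t=-YH_0,$$
where $C_0=C_0(X,g,\Lambda)>0$.

Let $d$ be the distance on $X$, and let $r>0$ be smaller than a fixed small radius. For $y\in X$, consider the barrier
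$$\beta_y=\frac t2+\frac{t^2}{2\delta r}-\frac\delta r\,d(x,y)^2\qquad\text{on }Z_y=\{d(x,y)\le r,\ 0\le t\le\delta r\}.$$
By (10), $\Delta_\epsilon\beta_y\ge(c/\delta-C\delta)/r$. Fix $\delta\in(0,1)$, independent of $r$ and $y$, so that $\Delta_\epsilon\beta_y\ge1/r$. Note that $\beta_y\le\delta r$ on the top face $t=\delta r$, and $\beta_y\le0$ on the rest of $\partial Z_y$.

Fix $x_0\in X$. Let $\omega(r)$ be the oscillation of $u/t$ on $D_r=\{d(x,x_0)<r,\ 0<t<\delta r\}$. We claim that
$$\omega(r)\le(1-c)\,\omega(3r)+Cr. \tag{11}$$

The two functions
$$u-t\inf_{D_{3r}}(u/t)\qquad\text{and}\qquad t\sup_{D_{3r}}(u/t)-u$$
are nonnegative on $D_{3r}$ and have sum $t\,\omega(3r)$. So one of them, call it $v$, satisfies $v(x_0,\delta r)\ge\frac12\delta r\,\omega(3r)$. By (10), $|\Delta_\epsilon v|\le C_0$.

Suppose $d(x,x_0)\le2r$. Since $T$ and $T^{-1}$ have bounded differentials, $T(x,\delta r)$ is joined to $T(x_0,\delta r)$ by a chain of at most $C$ balls of radius $cr$ whose doubles lie in $T(D_{3r})$. Harnack's inequality along this chain gives
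$$v(x,\delta r)\ge\mu\,\delta r,\qquad\text{where }\mu:=c_1\omega(3r)-C_1r,$$
with constants $c_1\in(0,1)$ and $C_1$ depending only on $X,g,\Lambda$.

If $\mu\le C_0r$, then $\omega(r)\le\omega(3r)\le Cr$ and (11) holds. Otherwise, let $d(y,x_0)<r$. The function $\mu\beta_y-v$ is subharmonic on $Z_y$ and nonpositive on $\partial Z_y$, so it is nonpositive on $Z_y$. Taking $x=y$ gives $v(y,t)\ge\mu t/2$ for $t\le\delta r$. Thus
$$\mu/2\le v/t\le\omega(3r)\qquad\text{on }D_r,$$
and (11) holds again.

Since $\omega\le C$, iterating (11) gives $\omega(r)\le Cr^\alpha$ for some $\alpha\in(0,1)$. Letting $t\to0$ gives $\|YH_0\|_{C^\alpha}\le C$, as required.

**Step 2: conclusion.** We have $H_1-H_0=\int_0^1a\,dt\ge c$. Pull back $g_\epsilon$ by the diffeomorphism
$$M\to\Omega,\qquad(x,\tau)\mapsto\big(x,(1-\tau)H_0(x)+\tau H_1(x)\big).$$
By Step 1, the resulting metric and its inverse are bounded in $C^\alpha$. The function $\theta$ is harmonic with boundary values $0$ and $1$, so Schauder's estimate gives $\|\theta\|_{C^{1,\alpha}(\Omega)}\le C$.

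Since $\theta_z\ge c$ and $T$ is uniformly Lipschitz, $a=1/\theta_z$ and $\rho=E/\theta_z$ are bounded in $C^\alpha(M)$. Schauder's estimate for the Poisson equation
$$\Phi_{tt}+\Delta\Phi=a+\rho-1,\qquad\Phi(\cdot,i)=\phi_i,$$
finishes the proof. $\square$

## 5. Proof of the Theorem

**(a)** The linearization of $Q$ at $\Phi$ is
$$L_\Phi h=a\,\Delta h+\rho\,h_{tt}-2\langle p,\nabla h_t\rangle .$$
The inequalities (2) hold for every $C^2$ solution of (1). So $L_\Phi$ is elliptic, and every $C^{2,\alpha}$ solution is smooth with slices in $\mathcal H$. Since $Q$ is quadratic,
$$Q(\Phi)-Q(\Phi')=\tfrac12(L_\Phi+L_{\Phi'})(\Phi-\Phi').$$
By the maximum principle, solutions of (1) are unique and are nonincreasing in $\epsilon$.

For existence, fix $\epsilon>0$ and consider, for $s\in[0,1]$, the problem
$$Q(\Psi)=1-s+s\epsilon,\qquad\Psi(\cdot,i)=s\phi_i\quad(i=0,1). \tag{12}$$
Since $1+\Delta(s\phi_i)=1-s+s\rho_i$, these problems satisfy the hypotheses of Proposition 2 with a single $\Lambda$.

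At $s=0$ the function $q=\frac12t(t-1)$ is a solution. The set of $s$ for which (12) has a smooth solution is open, by the implicit function theorem in $C^{2,\alpha}$. It is also closed: by Proposition 2, any sequence of solutions has a subsequence converging in $C^2$ to a $C^{2,\alpha}$ solution, which is smooth. So the set contains $s=1$.

**(b)** Let $\Psi_{s,\epsilon}$ denote the solution of (12). Direct expansion gives
$$Q\big(s\Phi+(1-s)q\big)=(s\Phi_{tt}+1-s)(1+s\Delta\Phi)-s^2|\nabla\Phi_t|^2=1-s+sP_s(\Phi).$$
Suppose that $P_s(\Phi)=\epsilon$, with boundary values $\phi_0,\phi_1$ and $s>0$. Then $s\Phi+(1-s)q$ solves (12), so by uniqueness
$$\Phi=q+\frac{\Psi_{s,\epsilon}-q}{s}. \tag{13}$$

The data of (12) satisfy (7) with one $\Lambda$ for all $s\in[0,1]$ and $\epsilon\in(0,1]$. So Proposition 1 and (13) prove (b) for $s\ge\frac12$.

On the compact rectangle $(s,\epsilon)\in[0,\frac12]\times[0,1]$, the right-hand side of (12) is at least $\frac12$. By (a), $\Psi_{s,\epsilon}$ exists on the whole rectangle. By uniqueness and the implicit function theorem, it is a $C^1$ function of $(s,\epsilon)$ with values in $C^{2,\alpha}(M)$. Since $\Psi_{0,\epsilon}=q$, we get $\|\Psi_{s,\epsilon}-q\|_{C^2}\le Cs$. With (13), this proves (b) for $0<s\le\frac12$.

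For $s=0$ the equation is $\Phi_{tt}+\Delta\Phi=\epsilon$, and Schauder's estimate applies directly.

**(c)** The family $\Phi_\epsilon$ is monotone in $\epsilon$, and it is bounded in $C^2$ for $\epsilon\le1$. So it converges in $C^1$ to some $\Phi\in C^{1,1}(M)$, and its second derivatives converge weak-$*$ in $L^\infty$. In particular $1+\Delta\Phi\ge0$. For every $f\in C^{1,1}(M)$, mollification shows that
$$Q(f)=\partial_t\big(f_t(1+\Delta f)\big)-\operatorname{div}(f_t\nabla f_t)$$
in the sense of distributions. For $f=\Phi_\epsilon$, each product on the right has one factor converging uniformly and one converging weak-$*$. Hence $Q(\Phi)=\lim_{\epsilon\to0}Q(\Phi_\epsilon)=0$. $\square$
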